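# Large deviations of the whole population in a branching Brownian motion with an inhomogeneous breeding potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider branching Brownian motion in $\mathbb R^d$ with position-dependent birth and death rates. The typical number of particles along each rescaled path is known, as are the large deviation rates of several individual statistics. We prove a large deviation principle for the population as a whole: the set of all paths that are followed, together with the number of particles following each one. The rate function is an explicit integral over a tree of paths. For the breeding rate $\beta|x|^p$, $0<p<2$, we deduce the growth rate of every positive moment of the population size, and a second large deviation principle at a slower speed. For standard branching Brownian motion we show that an abnormally large round population has finite exponential cost if and only if $d\le2$.

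## 1. Introduction and heuristics

### 1.1 The model

Let $V,D:\mathbb R^d\to[0,\infty)$ be continuous, and let $A$ be a random variable in $\{1,2,\dots\}$ with mean $m$. For $\varepsilon>0$ we consider the following branching Brownian motion (BBM), started from one particle at $0$. Particles move independently as $\sqrt\varepsilon B$, where $B$ is a standard Brownian motion. A particle at $x$ splits into $1+A$ particles at rate $V(x)/\varepsilon$, and dies childless at rate $D(x)/\varepsilon$. We write $N(t)$ for the set of particles alive at time $t$, and $X_u$ for the ancestral path of $u$. We assume throughout:

- **(A1)** $V(x)=o(|x|^2)$ at infinity, and $\{V>0\}$ is dense.
- **(A2)** Either $D\equiv0$, or $D>0$ everywhere.
- **(A3)** $A$ has moments of all orders, and $\mathbb P(A=1)>0$.

Our main example is the *power model*, in which standard Brownian particles split at rate $\beta|x|^p$, with $0\le p<2$, and never die childless. Dividing time by $T$ and space by $T^{2/(2-p)}$ gives the process above with
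$$V(x)=\beta|x|^p,\qquad D\equiv0,\qquad \varepsilon=T^{-\gamma},\qquad \gamma=\frac{2+p}{2-p}.$$
We write $n(T)=|N(1)|$ for its population size at time $T$. The case $p=0$ is standard BBM.

For the power model with $d=1$ and binary branching, Harris and Harris [15] proved that the position of the rightmost particle, divided by $T^{2/(2-p)}$, converges almost surely to a positive constant. Berestycki, Brunet, Harris, Harris and Roberts [3] then found the expected number of particles near a given path, the almost sure number, and the probability that there is at least one. For $p>0$ they showed that $T^{-\gamma}\log\mathbb En(T)$ and $T^{-\gamma}\log n(T)$ have different limits $\hat K_{\mathbb E}>\hat K_{\rm a.s.}$. Their paper is our starting point. For constant rates, path results go back to Lee [18] and Git [12]; see also [13, 16]. Champagnat, Méléard, Mirrahimi and Tran [4] have recently obtained the typical behaviour in a related model with deaths.

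Atypical behaviour has been studied one statistic at a time, mostly for constant rates. Upper deviations of the maximum were found by Chauvin and Rouault [6]; see [5] for recent work on moderate deviations. Lower deviations were found by Derrida and Shi [9] and refined in [7]. Aïdékon, Hu and Shi [1] treated large level sets, Öz [19] small local masses, and Engländer and den Hollander [11] the avoidance of traps.

Our main result, Theorem 1, is a single large deviation principle for the entire rescaled history. It covers events that simultaneously demand particles along some paths, forbid them along others, and prescribe their numbers. We know of no earlier result of this kind, even for standard BBM on the line. Our estimates are on the logarithmic scale, and (A3) is stronger than the $A\log A$ condition used in [3].

Section 2 states the results. Sections 3–6 prove Theorem 1, and Section 7 solves the optimisation problems that arise in the applications.

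### 1.2 Heuristics

Over short times, the family of a particle at $x$ resembles a Galton–Watson process with branching mechanism
$$\psi_x(s)=V(x)\big(\mathbb E s^{1+A}-s\big)+D(x)(1-s).$$
Let $q(x)$ be its extinction probability, that is, the smallest root of $\psi_x$ in $[0,1]$. Put
$$R(x)=\psi_x'(1)=mV(x)-D(x),\qquad \rho(x)=-\psi_x'(q(x)).$$
If $D\equiv0$, then $q=0$ and $\rho=V$. For binary branching, $\rho=|V-D|$. In general $q$ and $\rho$ are continuous, by (A2) and the factorisation $\psi_x(s)=(1-s)\big(D(x)-V(x)\mathbb E[s+\dots+s^A]\big)$. Convexity of $\psi_x$ gives
$$\rho\ge0,\qquad \rho\ge-R,\qquad \rho=-R\ \text{ wherever }R\le0.\tag{1}$$

Suppose that about $e^{h/\varepsilon}$ particles have followed a path $f$ so far. There are three regimes.

1. If $h>0$, the law of large numbers forces $h'=R(f)-\frac12|f'|^2$. This costs nothing, and no event of exponentially small probability can change it.
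2. If $h=0$, a lucky line of descent can still follow a fast path. The cost per unit time is $\frac12|f'|^2-R(f)$. Where $R>0$, this line keeps producing side branches, which found large populations of their own.
3. A line of descent can also travel without founding any population. Its side branches must then die out or never be born, and the cost per unit time is $\frac12|f'|^2+\rho(f)$.

The second mechanism is the one in [3, 18], and the third is the one in [9, 11]. We will show that nothing else occurs at exponential cost. A rare history is produced by a tree of exceptional lines of descent, possibly infinite, and their costs add up.

## 2. Main results

Let $\mathcal W$ be the set of continuous paths $w:[0,t]\to\mathbb R^d$ with $w(0)=0$ and duration $t=t(w)\in[0,1]$. We write $\hat w=w(t(w))$ for the tip, and $o$ for the path of duration $0$. Extending paths by constants, we give $\mathcal W$ the distance $|t(v)-t(w)|\vee\|v-w\|_\infty$. The $\delta$-neighbourhood of a set $G$ is $G^\delta$.

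Let $w_s$ be the restriction of $w$ to $[0,s]$. If $v=w_s$, we write $v\preceq w$ and call $[v,w]=\{w_r:s\le r\le t(w)\}$ a *segment*. A *finite tree* is a finite union of segments $[o,w]$. Define
$$K(v,w)=\int_{t(v)}^{t(w)}\Big(R(w(s))-\tfrac12|w'(s)|^2\Big)ds,\qquad L(v,w)=\int_{t(v)}^{t(w)}\Big(\tfrac12|w'(s)|^2+\rho(w(s))\Big)ds,$$
with $K=-\infty$ unless $w$ is absolutely continuous with square-integrable derivative on that interval. Put
$$K(w)=K(o,w),\qquad \underline K(w)=\min_{[o,w]}K,\qquad \operatorname{def}(v,w)=-\min_{z\in[v,w]}K(v,z),$$
and let $H_1=\{K>-\infty\}$. The function $K$ is upper semicontinuous. The *cloud* of $v$ is
$$C(v)=\{w\succeq v:\operatorname{def}(v,w)=0\}.$$

### 2.1 The large deviation principle

Let $\mathcal S^\varepsilon$ be the closure of $\{X_u|_{[0,t]}:t\le1,\ u\in N(t)\}$. This is a random compact subset of $\mathcal W$. For $G\subset\mathcal W$, put
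$$h^\varepsilon(G)=\varepsilon\log\max_{t\le1}\#\{u\in N(t):X_u|_{[0,t]}\in G\}.$$

A *profile* is an upper semicontinuous function $h:\mathcal W\to\{-\infty\}\cup[0,\infty)$ whose support $S=\{h\ge0\}$ is compact and nonempty. We regard it as the set function $h(G)=\sup_Gh$. On the space consisting of the profiles and the possible values of the $h^\varepsilon$, we use the Prokhorov-type pseudometric (compare [17])
$$\mathsf d(g,h)=\inf\big\{\delta>0:\ g(G)\le h(G^\delta)+\delta\text{ and }h(G)\le g(G^\delta)+\delta\text{ for all }G\big\}.$$
It bounds the Hausdorff distance between supports. Between profiles, it is the Hausdorff distance between the sets $\{(w,a):0\le a\le h(w)\}$. The distance from $h^\varepsilon$ to a fixed profile is measurable; for other events one may use outer and inner probabilities.

A profile is *regular* if the following hold.

- **(R1)** $h(o)=0$, $S\subset H_1$, and $[o,w]\subset S$ for every $w\in S$. If $D\equiv0$, every path in $S$ has an extension in $S$ of duration 1.
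- **(R2)** For every $w\in H_1$, the function $s\mapsto h(w_s)\vee0$ is continuous. On every interval where it is positive, it has the same increments as $s\mapsto K(w_s)$.

Let $F$ be the closure of $\{h>0\}$. We call its elements *fertile*. Along a path $w\in S$, define the cost density
$$c(w,s)=\begin{cases}0&\text{if }h(w_s)>0,\\ \frac12|w'(s)|^2-R(w(s))&\text{if }h(w_s)=0\text{ and }w_s\in F,\\ \frac12|w'(s)|^2+\rho(w(s))&\text{if }w_s\notin F.\end{cases}$$
Lemma 11 shows that $c\ge0$ almost everywhere. Let $c[v,w]$ be its integral over a segment, and $c(\mathcal T)$ its integral over a finite tree, with each edge counted once. For regular $h$, set
$$J(h)=\sup\{c(\mathcal T):\mathcal T\subset S\text{ is a finite tree}\}.$$
Set $J=\infty$ everywhere else.

**Theorem 1.** *The level sets of $J$ are compact. For every closed set $\mathcal C$ and every open set $\mathcal O$,*
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(h^\varepsilon\in\mathcal C)\le-\inf_{\mathcal C}J,\qquad \liminf_{\varepsilon\to0}\varepsilon\log\mathbb P(h^\varepsilon\in\mathcal O)\ge-\inf_{\mathcal O}J.$$
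*Moreover, a profile of finite cost is determined by its support. Hence $\mathcal S^\varepsilon$ satisfies the large deviation principle in the Hausdorff metric, with rate $J(h)$ at the support of such a profile $h$, and rate $\infty$ at all other compact sets.*

**Remark.** As a check, take standard BBM with $d=m=\beta=1$, and ask that all particles end to the left of $\alpha\sqrt2\,T$, where $\alpha<1$. A path pays at rate $\frac12|w'|^2+1$ until it becomes fertile or reaches time 1. If this happens at time $s$ and position $x$, we need $x+\sqrt2(1-s)\le\alpha\sqrt2$. Minimising $s+x^2/(2s)$ under this constraint gives the rate of Derrida and Shi [9].

### 2.2 Probability of presence along several paths

For $w^1,\dots,w^k\in H_1$, let $\mathcal D(w^1,\dots,w^k)$ be the total decrease of $\underline K$ along the edges of the tree $\bigcup_i[o,w^i]$. Set $\mathcal D=\infty$ if some $w^i\notin H_1$.

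**Corollary 2.** *For closed sets $G_1,\dots,G_k\subset\mathcal W$,*
$$\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(\mathcal S^\varepsilon\text{ meets every }G_i)\le-\inf_{w^i\in G_i}\mathcal D(w^1,\dots,w^k).$$
*For open sets the reverse inequality holds, with $\liminf$ in place of $\limsup$.*

The case $k=1$ corresponds to the probability of presence in [3]. For constant rates, results on the presence of prescribed branches are due to Lee [18].

### 2.3 The population size in the power model

Let $0<p<2$ and $d\ge1$. For $x\in[0,1]$, define
$$\phi_\theta(x)=\begin{cases}\theta-x,&x\le\frac\theta2\\ x,&\frac\theta2<x\le\frac12\\ 1-x,&x>\frac12\end{cases}\quad(0\le\theta\le1),\qquad\quad \phi_\theta(x)=\begin{cases}\theta-x,&x\le\frac{\theta}{1+\theta}\\ 1-x,&x>\frac\theta{1+\theta}\end{cases}\quad(\theta\ge1),$$
and let $\Psi(\theta)=\int_0^1\phi_\theta(y^p)^{-1/2}\,dy$.

**Theorem 3.** *For every $\theta>0$,*
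$$\lim_{T\to\infty}T^{-\gamma}\log\mathbb E\big[n(T)^\theta\big]=\Lambda(\theta):=\frac{2-p}{2+p}\,\theta m\beta\left(\frac{\sqrt{2m\beta}}{\Psi(\theta)}\right)^{\frac{2p}{2-p}}.$$
*In particular, with $k=\frac1p-\frac12$,*
$$\big(\Lambda(\theta)/\theta\big)^{-k}=(1-\theta^k)\,\hat K_{\rm a.s.}^{-k}+\theta^k\,\hat K_{\mathbb E}^{-k}\qquad(0<\theta\le1).\tag{2}$$

The two growth rates of [3] are thus the endpoints of one explicit curve. For $p=1$ and $\theta\le1$, the formula reads
$$\Lambda(\theta)=\frac{\theta m^2\beta^2}{6\big(\sqrt2-(\sqrt2-1)\sqrt\theta\big)^2}.$$

Since $V(0)=0$, waiting at the origin is free at speed $T^\gamma$. Its cost appears at speed $T$. Let $v^s$ be the constant path of duration $s$. Let $g_s$ be the profile equal to $0$ on $[o,v^s]$, to $K(v^s,\cdot)$ on $C(v^s)$, and to $-\infty$ elsewhere. The typical profile found in [3] is $g_0$.

**Theorem 4.** *Let $\lambda$ be the lowest eigenvalue of $-\frac12\Delta+\beta|x|^p$ on $\mathbb R^d$. Then $h^\varepsilon$ also satisfies a large deviation principle at speed $T$. The rate is $\lambda s$ at $g_s$, for $s\in[0,1]$, and is infinite elsewhere. In particular, for $0<a<\hat K_{\rm a.s.}$,*
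$$\lim_{T\to\infty}\frac1T\log\mathbb P\big(\log n(T)\le aT^\gamma\big)=-\lambda\Big(1-(a/\hat K_{\rm a.s.})^{1/\gamma}\Big).$$

### 2.4 The shape of standard BBM

Take $p=0$, and let $\Sigma_T$ be the set of particle positions at time $T$, divided by $T$. It is typically close to the ball of radius $r_0=\sqrt{2m\beta}$.

**Theorem 5.** *The sets $\Sigma_T$ satisfy a large deviation principle at speed $T$ in the Hausdorff metric. Its rate function $I$ has compact level sets, and:*

1. *If $r\le r_0$, then $I(\bar B(0,r))=\beta(1-r/r_0)$.*
2. *If $r>r_0$ and $d\le2$, then $I(\bar B(0,r))<\infty$.*
3. *If $r>r_0$ and $d\ge3$, then $I(\bar B(x,r))=\infty$ for every $x$.*

The first value is the familiar cost of confinement; compare [10, 11].

**Remark.** Part 3 forces a breaking of symmetry. Let $d\ge3$ and $r-\delta>r_0$, and condition on $\bar B(0,r)\subset(\Sigma_T)^\delta$. This event has finite cost by Corollary 2. Hence $\Sigma_T$ concentrates near a compact family of shapes with finite cost and diameter greater than $2r_0$. None of these is a ball. With conditional probability tending to one, $\Sigma_T$ therefore stays a fixed positive distance from every ball.

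### 2.5 Proof strategy

Concentration estimates exclude irregular profiles. For a regular profile, we split the cost among finitely many segments and multiply first moment bounds.

For the lower bound we guide particles along a finite tree while controlling all their relatives. Two observations make this manageable. First, the support determines the profile, so only the relatives' paths need to be controlled, and not their numbers. Second, we cut the guiding into steps so cheap that each is far more likely than any misbehaviour of the relatives it produces.

## 3. Spine estimates

We let the process run beyond time 1 when convenient, but record paths only up to time 1. An event is *negligible* if, for every $a$, its probability is at most $e^{-a/\varepsilon}$ for small $\varepsilon$.

### 3.1 The many-to-one formula

We use the spine decomposition [14] in the following form. The expectation of a sum over the particles alive at a given time is an expectation for one spine $\xi$, moving as $\sqrt\varepsilon B$, with weight $\exp(\varepsilon^{-1}\int R(\xi_s)ds)$. Given $\xi$, splits occur along it at rate $(1+m)V(\xi_s)/\varepsilon$, with size-biased offspring numbers. The side families are independent copies of the BBM.

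Suppose that a family born at $(s,y)$ has a certain property with probability $\chi(s,y)$. The expected number of particles with path in a set $\mathcal A$, all of whose side families have the property, is then
$$\mathbb E\Big[\mathbf 1_{\{\xi\in\mathcal A\}}\exp\Big(\frac1\varepsilon\int\psi'_{\xi_s}\big(\chi(s,\xi_s)\big)\,ds\Big)\Big].\tag{3}$$

Consider a particle at any time. We say that a descendant *$r$-copies* $[v,w]$ if, during the next $t(w)-t(v)$ units of time, its displacement stays within $r$ of $w(t(v)+\cdot)-\hat v$.

**Lemma 6.** *Fix $[v,w]$ and $\eta>0$. For all small $r$, and then all small $\varepsilon$, the following holds for every particle within $r$ of $\hat v$. The expected number of its descendants that $r$-copy $[v,w]$ lies between $e^{(K(v,w)-\eta)/\varepsilon}$ and $e^{(K(v,w)+\eta)/\varepsilon}$. If $K(v,w)=-\infty$, it is at most $e^{-1/(\eta\varepsilon)}$.*

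*Proof.* Use (3) with $\chi=1$ and the continuity of $R$. The probability that the spine $r$-copies the segment does not depend on the starting point. It is estimated by Schilder's theorem [8] and the lower semicontinuity of $\int|w'|^2$. ∎

### 3.2 Concentration

**Lemma 7.** *Start finitely many particles. Let $Z$ count their descendants, a time $\tau\le2$ later, whose paths lie in prescribed sets along which $V\le b$. Put $\mu=\mathbb EZ$ and $M=e^{mb\tau/\varepsilon}$. For a single ancestor,*
$$\mathbb EZ^k\le C_k(1+b/\varepsilon)^{C_k}M^{k-1}\mu.\tag{4}$$
*For fixed $b$ and $\eta>0$, uniformly in the ancestors and the sets:*

1. *the event $Z>e^{\eta/\varepsilon}(\mu\vee M)$ is negligible;*
2. *if $\mu\ge e^{\eta/\varepsilon}M$, the event $Z<\mu/2$ is negligible.*

*The same is true if the rates depend on time.*

*Proof.* Write $P_k$ for any factor of the form $C_k(1+b/\varepsilon)^{C_k}$. We prove (4) by induction, the case $k=1$ being trivial.

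Write $Z^k$ as the sum of $Z^{k-1}$ over the counted particles, and use the spine decomposition. The contribution of one side family has mean at most $M$, so by induction its $L^{k-1}$ norm is at most $P_kM$. The number of side families is dominated by a compound Poisson variable, whose $L^{k-1}$ norm is at most $P_k$ by (A3). Minkowski's inequality gives (4).

For several ancestors, $Z=\sum_i Z_i$ is a sum of independent terms. Expanding over the partitions $\pi$ of $\{1,\dots,k\}$,
$$\mathbb EZ^k\le\sum_\pi\prod_{Q\in\pi}\sum_i\mathbb EZ_i^{|Q|}\le P_k(\mu\vee M)^k.$$
Markov's inequality with $k$ large proves part 1. For part 2, the bound $e^{-x}\le1-x+x^2/2$ for $x\ge0$ gives
$$\mathbb P(Z<\mu/2)\le\exp\Big(-\frac{\mu^2}{8\sum_i\mathbb EZ_i^2}\Big)\le\exp\Big(-\frac{\mu}{P_2M}\Big).\qquad∎$$

The next lemma is the lower bound for the probability of presence in [3], adapted to our setting.

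**Lemma 8.** *Let $v\prec w\in H_1$ and $\eta,r'>0$. There is $r>0$ such that, for small $\varepsilon$, any particle within $r$ of $\hat v$ has a descendant that $r'$-copies $[v,w]$ with probability at least $e^{-(\operatorname{def}(v,w)+\eta)/\varepsilon}$.*

*Proof.* Start $n=\lceil e^{(\operatorname{def}(v,w)+\eta/2)/\varepsilon}\rceil$ independent copies of the particle. Let $b$ bound $V$ near the path. Cut the segment into $k$ pieces of duration $\tau$, with $mb\tau<\eta/8$. On the $j$th piece, keep only the descendants that $2^jr$-copy it.

For $r$ small, Lemma 6 applies to each piece with error $\eta/(8k)$. By induction, using part 2 of Lemma 7, the conditional mean after each piece exceeds $e^{\eta/(4\varepsilon)}$, and the actual number is at least half of it, outside a negligible event. So with probability at least $1/2$, one of the $n$ copies succeeds. Each therefore succeeds with probability at least $1/(2n)$. ∎

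### 3.3 The fate of one family

Fix a small $\tau>0$. We say that the family of a particle at $x$ *fades* if it dies out within time $\tau$ without leaving $B(x,\tau)$. It *ignites* if, after time $\tau$, it has at least $e^{\tau^2/(2\varepsilon)}$ members whose paths have stayed in $B(x,\tau)$.

**Lemma 9.** *As $\varepsilon\to0$, uniformly for $x$ in compact sets, the family fades with probability at least $q(x)-o(1)$. If $R(x)\ge\tau$, it ignites with probability at least $1-q(x)-o(1)$.*

*Proof.* It suffices to consider starting points $x_\varepsilon\to x$. The first claim is empty if $D\equiv0$. Otherwise, on the time scale $\varepsilon$, the family size converges to the Galton–Watson process with mechanism $\psi_x$, while displacements are of order $\sqrt\varepsilon$. The first claim follows.

For the second, take a small ball $Q$ about $x$. Consider the homogeneous BBM with rates $\inf_QV$ and $\sup_QD$, whose growth rate $R'$ exceeds $\tau/2$. By thinning, those of its particles that stay in $Q$ can be embedded in our process. Its size at time $\tau$, divided by $e^{R'\tau/\varepsilon}$, converges in law to a limit that is positive on survival, by the Kesten–Stigum theorem [2]. Particles that have left $Q$ contribute $o(1)$ to this ratio in mean. Finally, the survival probability tends to $1-q(x)$ as $Q$ shrinks. ∎

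### 3.4 Exponential tightness

**Lemma 10.** *For each $a>0$ there are a compact set $\mathcal K\subset\mathcal W$ and a compact family $\mathcal H_a$ of profiles with the following property. For every $\delta>0$ and all small $\varepsilon$, with probability at least $1-e^{-a/\varepsilon}$,*
$$\mathcal S^\varepsilon\subset\mathcal K\qquad\text{and}\qquad\mathsf d(h^\varepsilon,\mathcal H_a)<\delta.$$
*The first assertion also holds for displacements from a starting point in any fixed bounded set.*

*Proof.* Suppressing deaths only enlarges the population. By (A1), $2mV(x)\le C+|x|^2/8$, and so $\mathbb E\exp(2m\varepsilon^{-1}\int_0^1V(\xi_s)ds)\le Ce^{C/\varepsilon}$. For the process without deaths, the Cauchy–Schwarz inequality gives
$$\mathbb E\#\{u\in N(1):X_u\in\mathcal A\}\le Ce^{C/\varepsilon}\,\mathbb P(\xi\in\mathcal A)^{1/2}.\tag{5}$$
The laws of $\sqrt\varepsilon B$ are exponentially tight. With the required probability, therefore, $\mathcal S^\varepsilon$ lies in a fixed compact set $\mathcal K$, and $h^\varepsilon(\mathcal W)$ is at most a constant $a'$.

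Let $\mathcal H_a$ consist of the profiles supported in $\mathcal K$ and bounded by $a'$. It is compact, by the description of $\mathsf d$ as a Hausdorff distance. Cover $\mathcal K$ by closed subsets $G_1,\dots,G_n$ of diameter less than $\delta/2$. The profile $w\mapsto\max\{h^\varepsilon(G_i):w\in G_i\}$ belongs to $\mathcal H_a$, and is within $(\delta/2)\vee\varepsilon\log n$ of $h^\varepsilon$. ∎

## 4. Regular profiles

**Lemma 11.** *Let $h$ be regular.*

1. *Suppose that $h(v)>0$, or that $v\in F$ and $R(\hat v)>0$. Then $h(w)\ge K(v,w)$ for all $w\in C(v)$. In particular $C(v)\subset S$.*
2. *Along every path of $S$, $c\ge0$ almost everywhere.*
3. *For $v\preceq w\in S$,*
$$c[v,w]\ge h(w)-h(v)-K(v,w),\qquad h(w)\le K(w)-\underline K(w).\tag{6}$$

*Proof.* 1. If $h(v)>0$, this follows from (R2). In the second case we may assume $t(v)<1$. Take $v^n\to v$ with $h(v^n)>0$, and let these paths rest for a short time $\tau$. By (R2) and upper semicontinuity, $h\ge\tau R(\hat v)>0$ at the path obtained by letting $v$ rest for time $\tau$. From there, follow $w$ with delay $\tau$, stopping at time 1 if necessary. Apply the first case and let $\tau\to0$.

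2. Negative values can occur only at times $s$ with $h(w_s)=0$, $w_s\in F$ and $\frac d{ds}K(w_s)>0$. At almost every such time $R(w(s))>0$, so by part 1, $h$ is positive immediately afterwards. Only countably many zeros of $s\mapsto h(w_s)$ have this property.

3. Summing (R2) over the intervals where $h>0$ gives $h(w)-h(v)=\int_{\{h>0\}}dK$. Hence
$$h(w)-h(v)-K(v,w)=\int_{\{h=0\}}\big(\tfrac12|w'|^2-R(w)\big)ds,$$
which is at most $c[v,w]$ by (1). For the second inequality, $h(w)=K(z,w)$, where $z$ is the last zero of $h$ on $[o,w]$. ∎

**Lemma 12.** *Two profiles of finite cost with the same support are equal.*

*Proof.* Suppose that $g(v)<a<h(v)$. By continuity along paths, we may assume $t(v)<1$. For small $\tau$, extend $v$ by a straight line of duration $\tau$ and speed $\sqrt{2a/\tau}$.

Along this extension $K(v,\cdot)\ge-a-o(1)$, so it lies in the common support, by (R2) for $h$. At its end $K(v,\cdot)=-a+o(1)$, so by (6) its cost for $g$ is at least $a-g(v)-o(1)$. Different values of $\tau$ give segments that meet only at $v$. Therefore $J(g)=\infty$, a contradiction. ∎

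## 5. The upper bound in Theorem 1

Fix a profile $h$ and write $E_\delta=\{\mathsf d(h^\varepsilon,h)<\delta\}$. We will prove that
$$\lim_{\delta\to0}\limsup_{\varepsilon\to0}\varepsilon\log\mathbb P(E_\delta)\le-J(h).\tag{7}$$

### 5.1 Irregular profiles

**Proposition 13.** *If the left side of (7) is finite, then $h$ is regular.*

*Proof.* The assumption implies that, for every $\delta$, the event $E_\delta$ is not negligible.

*Condition (R1).* The properties concerning initial parts and extensions hold for $\mathcal S^\varepsilon$, and pass to compact Hausdorff limits. If $w\notin H_1$, then $K(w_s)\to-\infty$ as $s\uparrow t(w)$. Lemma 6, applied to $[o,w_s]$, then shows that $w\notin S$. The number of particles with paths in $B(o,\delta)$ is dominated, at all times, by the size at time $\delta$ of a process with a constant splitting rate $b/\varepsilon$ and no deaths. Part 1 of Lemma 7 now gives $h(o)=0$.

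*Condition (R2).* Fix a path in $H_1$, and let $b$ bound $V$ within distance 1 of its range. For initial parts $v\prec w$ of this path, put $\kappa=mb\,(t(w)-t(v))$. We claim that
$$h(w)\vee\kappa=\big(h(v)+K(v,w)\big)\vee\kappa.\tag{8}$$
Applied to short segments, (8) gives both assertions of (R2). By (R1) it is trivial when $v\notin S$, so assume $v\in S$ and fix $\eta>0$.

For the inequality $\le$, take $\tau$ small and then $\delta$ much smaller. On $E_\delta$, at most $e^{(h(v)+\eta)/\varepsilon}$ particles at time $t(v)$ have paths in $B(v,\delta)$, by upper semicontinuity. Keep their descendants that $2\delta$-copy $[v,w_{t(w)-\tau}]$. Let these split at rate $b/\varepsilon$, without deaths, for a further time $2\tau$. The resulting number dominates, at all times, the number of particles with paths in $B(w,\delta)$. By Lemmas 6 and 7, on $E_\delta$ and outside a negligible event,
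$$h(w)-\delta\le h^\varepsilon(B(w,\delta))\le\big(h(v)+K(v,w)\big)\vee\kappa+4\eta.$$

For the inequality $\ge$, suppose that $h(v)+K(v,w)>\kappa+3\eta$. We may assume $t(w)<1$, since the remaining case follows by upper semicontinuity. Stop the process when at least $e^{(h(v)-\delta)/\varepsilon}$ living particles first have paths in $\bar B(v,\delta)$. On $E_\delta$ this does happen.

By the strong Markov property and Lemmas 6 and 7, at least $e^{(h(v)+K(v,w)-2\eta)/\varepsilon}$ of their descendants $\delta$-copy $[v,w]$, outside a negligible event. Their paths lie in $B(w,\delta')$, where $\delta'\to0$ as $\delta\to0$. Hence
$$h(B(w,\delta+\delta'))\ge h(v)+K(v,w)-2\eta-\delta.$$
Let $\delta$ and then $\eta$ tend to zero. ∎

### 5.2 Regular profiles

**Proposition 14.** *Inequality (7) holds when $h$ is regular.*

*Proof.* Fix a finite tree $\mathcal T\subset S$ and $\eta>0$.

*Step 1: choice of segments.* Trim a short piece from both ends of every edge of $\mathcal T$. On a trimmed edge, the sets $\{h>0\}$ and $F^c$ are disjoint and relatively open. Remove finitely many components of $\{h>0\}$, including the one containing the initial point if there is one. Choose finitely many disjoint closed segments in $F^c$, and call them *sterile*. What remains is a finite union of segments, which we call *ordinary*.

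List the sterile and ordinary segments as $[v^i,w^i]$, $i\le k$. Each has $h(v^i)=0$. Put $a_i=L(v^i,w^i)$ for a sterile segment, and $a_i=-K(v^i,w^i)$ for an ordinary one. We can make the parts of $\{h>0\}\cup F^c$ left inside ordinary segments as small in measure as we wish. So we may arrange that
$$\sum_ia_i\ge c(\mathcal T)-\eta.$$

*Step 2: one segment.* Let $N_i$ be the set of particles at time $t(v^i)$ with paths in $B(v^i,\delta)$. For small $\delta$, on $E_\delta$ we have $|N_i|\le e^{\eta/(k\varepsilon)}$. Since $w^i$ has a proper extension in $S$, some member of $N_i$ also has a descendant that $2\delta$-copies $[v^i,w^i]$.

For an ordinary segment, let $\mathcal E_i$ be the event that these two statements hold. By Lemma 6,
$$\mathbb P(\mathcal E_i\mid\text{the process up to time }t(v^i))\le e^{(2\eta/k-a_i)/\varepsilon}.\tag{9}$$

For a sterile segment, choose $\tau$ so small that its $3\tau$-neighbourhood misses $F$, and take $\delta\ll\tau^2$. On $E_\delta$, no side family of the copying particle born between times $t(v^i)$ and $t(w^i)-\tau$ can ignite. Indeed, ignition would give $h^\varepsilon([v^i,w^i]^{2\tau})\ge\tau^2/2>\delta$. We add this requirement to $\mathcal E_i$.

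Now apply (3). By Lemma 9, we have $\chi\le q+o(1)$ wherever $R\ge\tau$, except during the last $\tau$ units of time. Elsewhere we use $\chi\le1$. By (1) and continuity, $R+\rho$ tends to zero on $\{R<\tau\}$ as $\tau\to0$, uniformly on compact sets. Thus the integral in (3) is at most $-\int\rho$, up to an arbitrarily small error. Schilder's theorem gives (9) again.

*Step 3: the product.* The event $\mathcal E_i$ depends only on $N_i$ and its descendants up to time $t(w^i)$. For $i\ne j$, either one segment precedes the other, or $v^i$ and $v^j$ are incomparable. In the latter case they differ at some time at most $t(v^i)\wedge t(v^j)$. For small $\delta$, no member of $N_i$ then lies on the same line of descent as a member of $N_j$.

Take a segment $i$ that precedes no other. Condition on everything except the evolution of the families of $N_i$ after time $t(v^i)$. This determines every other $\mathcal E_j$, and (9) still applies by the branching property. Repeating the argument,
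$$\mathbb P(E_\delta)\le\mathbb P\Big(\bigcap_i\mathcal E_i\Big)\le e^{(3\eta-c(\mathcal T))/\varepsilon}.\qquad∎$$

## 6. The lower bound in Theorem 1

Fix a profile $h$ with $J(h)<\infty$ and support $S$, and fix $\delta>0$.

### 6.1 Where particles may breed freely

Let $U$ be the set of $v\in\mathcal W$ for which there is $\alpha>0$ with the following property. For small $\varepsilon$, any particle with path in $B(v,\alpha)$ has probability at most $e^{-\alpha/\varepsilon}$ of having a descendant whose path leaves $S^\delta$. By its definition, $U$ is open.

**Lemma 15.** *If $C(v)\subset S$, then $v\in U$.*

*Proof.* Write $x\oplus\zeta$ for the path $x$ followed by the displacement $\zeta$, cut at time 1. This operation is continuous. By Lemma 10, we may restrict the displacements of all descendants to a compact set $\mathcal K$, with an error of $e^{-1/\varepsilon}$. If $x$ is close enough to $v$ and $x\oplus\zeta\notin S^\delta$, then $\zeta$ belongs to the compact set
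$$\mathcal B=\{\zeta\in\mathcal K:\operatorname{dist}(v\oplus\zeta,S)\ge\delta/2\}.$$

For $\zeta\in\mathcal B$ we have $v\oplus\zeta\notin C(v)$. So $K(v,w)<0$ for some $w$ strictly between $v$ and $v\oplus\zeta$. For small $r$, every displacement within $r$ of $\zeta$ begins by $r$-copying $[v,w]$. By Lemma 6, the probability that any descendant does this is exponentially small. Finitely many such neighbourhoods cover $\mathcal B$. ∎

By Lemmas 11 and 15 and by (1),
$$h=0\quad\text{and}\quad c=\tfrac12|w'|^2+\rho(w)\qquad\text{on }S\setminus U.\tag{10}$$

### 6.2 Guiding a particle along a segment

A particle is *$r$-close* to $v$ if its current time lies in $[t(v),t(v)+r]$ and its path is within $r$ of $v$ in the uniform norm.

Let $v\prec w\in S$. We say that a particle is *guided to within $r'$ of $w$* if both of the following hold.

- A time $t(w)-t(v)$ later, it has a descendant that is $r'$-close to $w$. This descendant, the *heir*, is selected using only the information available at that time.
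- All paths in its family lie in $S^\delta$, except possibly those of the heir and its descendants after that time.

Let $\Gamma(v,w)$ be the infimum of the numbers $a$ with the following property. For every $r'>0$ there is $r>0$ such that, for small $\varepsilon$, every particle $r$-close to $v$ is guided to within $r'$ of $w$ with probability at least $e^{-a/\varepsilon}$.

Given its path, the heir's future is independent of the guiding event. Therefore
$$\Gamma(v,w)\le\Gamma(v,z)+\Gamma(z,w)\qquad(v\prec z\prec w).\tag{11}$$

**Lemma 16.** *Let $v\prec w\in S$.*

1. *$\Gamma(v,w)\le L(v,w)$.*
2. *If $[v,w]\subset U$, then $\Gamma(v,w)\le\operatorname{def}(v,w)$.*
3. *If $h(v)=0$, then $\Gamma(v,w)\le c[v,w]$.*

*Proof.* 1. Take $\tau$ and $r$ small. Ask for a descendant that $r$-copies the segment, whose line has no split in the last $\tau$ units of time, and all of whose side families fade. Such a descendant is the only survivor at the end, so the probability that it exists equals the expectation (3). The whole family stays in $S^\delta$. By Lemma 9 and Schilder's theorem, the exponential cost is at most $L(v,w)$, plus an error that vanishes with $\tau$ and $r$.

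2. By compactness, one value of $\alpha$ in the definition of $U$ serves the whole segment. Cut the segment where $K(v,\cdot)$ first reaches $-\alpha/2,-\alpha,-3\alpha/2,\dots$. The pieces have deficits at most $\alpha/2$, and these add up to $\operatorname{def}(v,w)$. By Lemma 8, a piece with deficit $a$ is guided with probability at least
$$e^{-(a+\eta)/\varepsilon}-e^{-\alpha/\varepsilon}.$$
For $\eta<\alpha/2$ the first term dominates. Now use (11).

3. The set $O=[v,w]\cap U$ is relatively open. Choose finitely many of its components, and a closed segment $[v^j,w^j]$ in each, so that the rest of $O$ contributes at most $\eta$ to $L(v,w)$. At the lower end of every component we have $h=0$, by (10) or because that end is $v$. So we may also arrange that $\sum_jh(v^j)\le\eta$. By (6) and $c\ge0$,
$$\operatorname{def}(v^j,w^j)\le c[v^j,w^j]+h(v^j).$$
Use part 2 on these segments and part 1 on the gaps. Then (10) and (11) give $\Gamma(v,w)\le c[v,w]+2\eta$. ∎

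**Lemma 17.** *Let $t(v)<1$, $k\ge2$ and $\eta,r'>0$. There is $r>0$ such that, for small $\varepsilon$, the following has probability at least $e^{-\eta/\varepsilon}$ for any particle $r$-close to $v$. After a deterministic time, its family has had no deaths and consists of exactly $k$ particles, all $r'$-close to $v$.*

*Proof.* By (A1), $B(\hat v,r)$ contains a ball on which $V$ is bounded away from zero. Let the particle travel to the middle of this ball in time $r$, near a straight line, without splitting or dying. This has probability at least $e^{-Cr/\varepsilon}$ for small $\varepsilon$. By (A3), the probability that the next $\varepsilon$ units of time bring exactly $k-1$ binary splits, no other split or death, and no exit from the ball, is bounded below. Take $r$ small. ∎

### 6.3 Guiding particles along a tree

**Proposition 18.** *With $d_H$ the Hausdorff distance,*
$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P\big(d_H(\mathcal S^\varepsilon,S)\le2\delta\big)\ge-J(h).$$

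*Proof.* Choose a finite tree $\mathcal T=\bigcup_{j\le k}[o,w^j]\subset S$ that is $\delta$-dense in $S$, with pairwise incomparable leaves $w^j$. If $D\equiv0$, use (R1) to take all leaves of duration 1.

Put $v^1=o$. For $j\ge2$, find the point where $[o,w^j]$ leaves $\bigcup_{i<j}[o,w^i]$, and let $v^j$ be the last zero of $h$ at or before that point. Since $c=0$ where $h>0$,
$$\sum_jc[v^j,w^j]=c(\mathcal T)\le J(h).$$
For $j\ge2$, the point $v^j$ lies on some $[v^i,w^i]$ with $i<j$. Attach $[v^j,w^j]$ there, and cut the segments at all points of attachment. We obtain a finite rooted tree of pieces, each starting at a zero of $h$.

Guide one particle along each piece, using part 3 of Lemma 16. Where several pieces start, produce one particle for each by Lemma 17. The closeness parameters are chosen successively, from the leaves back to the root. At a leaf of duration less than 1 we have $D>0$. There we require the heir to die within time $\varepsilon$, without splitting or moving by $\delta/2$; this has probability bounded below.

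By the branching property, all of this has probability at least $e^{-(J(h)+\eta)/\varepsilon}$, with $\eta$ as small as we wish. On this event $\mathcal S^\varepsilon$ lies within $\delta$ of $S$, and comes within $\delta$ of every point of $\mathcal T$. ∎

*Proof of Theorem 1.* We pass from supports to profiles by an inverse contraction argument [8]. Fix $\delta_0>0$ and $a>J(h)+1$.

Every $g$ in the compact set $\mathcal H_a\setminus B(h,\delta_0/2)$ has either a support different from $S$ or, by Lemma 12, infinite cost. In the first case, supports in a small ball about $g$ are bounded away from $S$. In the second case, by (7), a small ball about $g$ has probability at most $e^{-a/\varepsilon}$. A finite cover and Lemma 10 show that, for small $\delta$,
$$\mathbb P\big(d_H(\mathcal S^\varepsilon,S)\le2\delta,\ \mathsf d(h^\varepsilon,h)\ge\delta_0\big)\le Ce^{-a/\varepsilon}.$$
Together with Proposition 18, this gives
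$$\liminf_{\varepsilon\to0}\varepsilon\log\mathbb P\big(\mathsf d(h^\varepsilon,h)<\delta_0\big)\ge-J(h),\tag{12}$$
which is the lower bound for open sets.

For a closed set $\mathcal C$, cover $\mathcal H_a$ by finitely many balls. Each is chosen either to miss $\mathcal C$, or to be centred in $\mathcal C$ and small enough for (7) to apply. Use Lemma 10 and let $a\to\infty$.

Finally, (7) and (12) show that $J$ is lower semicontinuous, while (12) and Lemma 10 give $\{J<a\}\subset\mathcal H_a$. The level sets are therefore compact. The statements about supports follow from Lemma 12 and the contraction principle. ∎

## 7. Optimal trees: proofs of Corollary 2 and Theorems 3–5

### 7.1 The cheapest profile containing a given tree

**Lemma 19.** *Let $\mathcal T=\bigcup_{i\le k}[o,w^i]\subset H_1$. The least cost of a profile whose support contains $\mathcal T$ is $\mathcal D(w^1,\dots,w^k)$. It is attained by the profile $h_{\mathcal T}$ that equals $K-\underline K$ on its support $\bigcup_{v\in\mathcal T}C(v)$.*

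*Proof.* Take a regular profile whose support contains $\mathcal T$, an edge $[v,w]$ of $\mathcal T$, and $z\in[v,w]$. By (6),
$$c[v,w]\ge-K(v,z)-h(v)\ge\underline K(v)-K(z).$$
Since also $c\ge0$, the edge costs at least $\underline K(v)-\underline K(w)$. This proves the lower bound.

Next, $h_{\mathcal T}(w)=\sup\{K(v,w):v\in\mathcal T,\ w\in C(v)\}$. By (A1), $\int|w'|^2$ is bounded on these clouds. Since $K$ is continuous on $\mathcal T$ and upper semicontinuous on $\mathcal W$, it follows that $h_{\mathcal T}$ is a profile.

After leaving $\mathcal T$, a path stays in the support exactly as long as $\underline K$ does not decrease. This gives (R2). It also gives (R1), since a path may rest when $D\equiv0$. Resting shows too that every point of the support with duration less than 1 and $R>0$ at its tip is fertile. By (1), the cost density is therefore
$$-\mathbf 1_{\{K=\underline K\}}\tfrac d{ds}K(w_s)=-\tfrac d{ds}\underline K(w_s)$$
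almost everywhere, and this vanishes off $\mathcal T$. ∎

Corollary 2 follows from Theorem 1 and Lemma 19, because meeting a closed (or open) set is a closed (or open) condition in the Hausdorff metric. The same verification shows that, when $D\equiv0$, the profile $g_s$ is regular and has cost $sV(0)$.

### 7.2 Proof of Theorem 3

Since there are no deaths, $\varepsilon\log n(T)=h^\varepsilon(\mathcal W)$, which is a continuous function of $h^\varepsilon$.

By (5), the probability that some particle reaches distance $j$ is at most $Ce^{(C-j^2/C)/\varepsilon}$. If none reaches distance $j+1$, the population is counted by (4) with $b=\beta(j+1)^p$. Summing over $j$ with the Cauchy–Schwarz inequality gives $\mathbb En(T)^l\le e^{C_l/\varepsilon}$ for every integer $l$.

Varadhan's lemma [8] therefore applies, and the required limit is $\sup_h(\theta\max h-J(h))$. The maximum of a regular profile is attained at duration 1, because $R\ge0$. By (6) and Lemma 19, the limit equals
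$$\sup_{f\in H_1,\ t(f)=1}\Phi(f),\qquad\text{where }\Phi(f)=\theta K(f)+(1-\theta)\underline K(f).$$

Put $\kappa=m\beta$, $\bar f(s)=\max_{r\le s}|f(r)|$, $z=\bar f(1)$ and $E=\theta\kappa z^p$. We may assume $z>0$. For any $\mu>0$ with $\mu\kappa\bar f^p\le E$, almost everywhere,
$$\mu\,\frac d{ds}K(f_s)\le\mu\Big(\kappa\bar f^p-\tfrac12\bar f'^2\Big)\le E-\sqrt{2\mu(E-\mu\kappa\bar f^p)}\;\bar f'.\tag{13}$$

If $\theta\le1$, let $\mu(x)$ maximise $\mu(E-\mu\kappa x^p)$ over $\mu\in[\theta,1]$. It decreases from $1$ to $\theta$ on $[0,z]$, so integration by parts gives $\Phi(f)\le\int\mu(\bar f)\,dK$.

If $\theta\ge1$, let $\mu(x)$ minimise the same expression over $\mu\in\{1,\theta\}$. In this case $\Phi(f)$ is the integral of $dK$ with weight $1$ before the minimum of $K$, and weight $\theta$ after it.

In both cases (13) yields
$$\Phi(f)\le G(E):=E-\int_0^z\sqrt{2\mu(x)\big(E-\mu(x)\kappa x^p\big)}\,dx,$$
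and one checks that $E/\mu(x)-\kappa x^p=\kappa z^p\phi_\theta((x/z)^p)$.

By scaling, $G(E)=E-CE^{(2+p)/(2p)}$ with $C>0$. So at its maximum, $G(E)=\frac{2-p}{2+p}E$. Since $\mu(x)$ is an optimiser and the integrand vanishes at $x=z$, the equation $G'(E)=0$ reads
$$1=\int_0^z\frac{dx}{\sqrt{2(E/\mu(x)-\kappa x^p)}}=\frac{z^{1-p/2}\,\Psi(\theta)}{\sqrt{2\kappa}}.\tag{14}$$
Hence $\max G=\Lambda(\theta)$.

For this $z$, take the radial path whose speed at distance $x$ is $\sqrt{2(E/\mu(x)-\kappa x^p)}$. By (14) it reaches $z$ at time 1, and it gives equality in (13). If $\theta\le1$, then $K$ decreases while $\mu=1$, is constant while $\theta<\mu<1$, and increases while $\mu=\theta$. So $\Phi=\int\mu\,dK$. If $\theta\ge1$, then $\mu$ switches once from $1$ to $\theta$, so $\Phi\ge\int\mu\,dK$. In both cases the bound is attained.

Finally, for $\theta\le1$, a change of variables gives $\Psi(\theta)-\Psi(0)=\theta^k(\Psi(1)-\Psi(0))$. The formulas in [3] for $\hat K_{\rm a.s.}$ and $\hat K_{\mathbb E}$ are those for $\Lambda(\theta)/\theta$ at $\theta=0$ and $\theta=1$. This proves (2). ∎

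### 7.3 Proof of Theorem 4

*Step 1: the zeros of $J$ are the $g_s$.* Let $J(h)=0$. Let $s$ be the least duration of a fertile path, with $s=1$ if there is none. Zero cost forces all paths of $S$ to rest at the origin until time $s$, and $h(v^s)=0$. By (6), $0\le h(w)\le K(v^s,w)$ for all $w\succeq v^s$ in $S$. Thus $h\le g_s$, with equality if $s=1$.

If $s<1$, there are paths $w^n\to v^s$ with $h(w^n)>0$ and tips $x_n\to0$. Let them rest for a time $\tau$, and then go straight to the origin in time $\tau$. Resting gains $\tau m\beta|x_n|^p$, and returning loses at most $|x_n|^2/(2\tau)$. Since $p<2$, $h$ stays positive for large $n$. Apply part 1 of Lemma 11 at the endpoint, and let $n\to\infty$ and then $\tau\to0$. Upper semicontinuity gives $h\ge g_s$.

Shifting paths in time shows that $s\mapsto g_s$ is continuous. By scaling, the maximum of $g_s$ over paths of duration $t\ge s$ is $\hat K_{\rm a.s.}(t-s)^\gamma$. The constant is that of [3] in every dimension, since replacing $f$ by $|f|$ does not decrease $K$.

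By Theorem 1, $h^\varepsilon$ lies within any fixed distance of the curve $\{g_s\}$, except with probability $e^{-aT^\gamma}$ for some $a>0$. As $\gamma>1$, it remains to prove local bounds at each $g_s$.

*Step 2: each particle soon founds a large family.* For every $\eta>0$ there is $\alpha>0$ such that a particle has at least $e^{\alpha/\varepsilon}$ descendants after rescaled time $\eta$, with probability $1-o(1)$ uniformly in its position.

To see this, couple the modulus of the first coordinate above a reflected Brownian motion started at $0$. By thinning, the family then dominates the binary one-dimensional power model started at $0$. For that model, use the theorem of Harris and Harris at time $\eta T/2$, and then Lemma 9 with $q=0$.

*Step 3: local bounds.* By the Feynman–Kac formula,
$$\lim_{t\to\infty}\frac1t\log\mathbb E\exp\Big(-\beta\int_0^t|B_r|^p\,dr\Big)=-\lambda,$$
and by scaling $\lambda$ is continuous in $\beta$.

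The upper bound is trivial for $s=0$. For $s>0$, follow the first child at every split. If $h^\varepsilon$ is close enough to $g_s$, no side family of this line born before time $s-2\eta$ succeeds in the sense of Step 2. The probability of this is at most
$$\mathbb E\exp\Big(-(1-o(1))\,\beta\int_0^{(s-2\eta)T}|B_r|^p\,dr\Big)=e^{-(\lambda(s-2\eta)+o(1))T}.$$

Conversely, with probability $e^{-(\lambda s+o(1))T}$ the initial particle does not split before time $s$, and then succeeds in the sense of Step 2. On this event, if $h^\varepsilon$ is close enough to $g_{s'}$, then $|s'-s|\le2\eta$. Step 1 now gives the lower bound.

The last assertion of the theorem follows from $\max g_s=\hat K_{\rm a.s.}(1-s)^\gamma$. ∎

### 7.4 Proof of Theorem 5

Consider the map $S\mapsto\Sigma(S)=\{\hat w:w\in S,\ t(w)=1\}$. It is continuous on the closed family of compact sets in which every path extends to duration 1. Indeed, if $S_n\to S$ and paths of $S_n$ converge to a path $w$ of duration 1, then their extensions are relatively compact and can only converge to $w$. The large deviation principle follows by contraction, with
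$$I(\Sigma)=\min\{J(h):\Sigma(S)=\Sigma\}.$$

By scaling we may assume $m\beta=1/2$, so that $r_0=1$. Since $|w'|\le\frac12|w'|^2+\frac12$,
$$|\hat w-\hat v|\le t(w)-t(v)-K(v,w).\tag{15}$$
Together with straight lines, this shows that the paths of duration 1 in $C(v)$ end precisely in $\bar B(\hat v,1-t(v))$.

*Part 1.* If $\Sigma=\bar B(0,r)$ with $r\le1$, then by Lemma 11 no path of duration less than $1-r$ is fertile. The cost is thus at least $\beta(1-r)$, and $g_{1-r}$ attains it.

*Part 2.* Write $r=1+\tau$. We use finite trees on which $|\hat v|\le t(v)+\tau$, so that all their clouds end in $\bar B(0,r)$. Finitely many straight branches of duration $1/2$ have clouds covering any given smaller concentric ball. If $d=1$ they can cover $[-r,r]$ itself, and Lemma 19 finishes the proof.

If $d=2$, put $s_k=1-2^{-1-k/2}$. Send one straight branch to radius $s_0+\tau$ at time $s_0$. From then on, keep all its offshoots at radius $s+\tau$ at time $s$. At time $s_k$, split each of the $2^k$ branches in two, and change their angles linearly by $\pm\pi2^{-k-1}$ during $[s_k,s_{k+1}]$. This stage contributes at most
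$$C\,2^k\,\frac{4^{-k}}{s_{k+1}-s_k}\le C'2^{-k/2}$$
to $\mathcal D$, and these bounds are summable.

At time $s_k$ the tips are $O(2^{-k})$ apart, while their clouds have radius $2^{-1-k/2}$. For large $k$, the clouds therefore cover the annulus $s_k+\tau\le|x|\le s_{k+1}+\tau$. Cover the remaining inner ball with finitely many straight branches. Stopping at stage $n$, Lemma 19 gives shapes of bounded cost that converge to $\bar B(0,r)$. Part 2 follows by lower semicontinuity.

*Part 3.* Suppose that $J(h)<\infty$ and that $\Sigma$ is a ball of radius $1+\tau$, with $\tau>0$. Measure positions from its centre, and write $e(x)=x/|x|$. Constants below depend only on $\tau$, $\beta$ and $d$. Fix a small $\eta>0$, and a finite tree $\mathcal T\subset S$ with $c(\mathcal T)\ge J(h)-\eta$.

For each boundary point $y$, choose $w^y\in S$ of duration 1 ending at $y$. Let $v^y$ be the last point of $\mathcal T$ on $[o,w^y]$. For each $v$ arising in this way, put
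$$\ell(v)=\sup\{c[v,w^y]:v^y=v\}.$$
Segments leaving $\mathcal T$ at different points are disjoint. By the definition of $J$,
$$\sum_v\ell(v)\le\eta.\tag{16}$$

Fix $y$, and write $v=v^y$ and $\ell=\ell(v)$. Let $u\in\mathcal T$ be the last zero of $h$ on $[o,v]$. It depends only on $v$, and $c[u,w^y]\le\ell$. Let $z$ be the first fertile point of $[u,w^y]$, or $w^y$ if there is none. Then $h(z)=0$. Before $z$ the cost density is $\frac12|w'|^2+\beta\ge\sqrt{2\beta}\,|w'|$, so
$$|\hat z-\hat u|\le C\ell.$$

Put $\sigma=1-t(z)$. The cloud of $z$ ends inside the ball, so $|y|-|\hat z|\ge\sigma$. On the other hand, (6) and (15) give $|y-\hat z|\le\sigma+\ell$. For small $\eta$ it follows that $|\hat z|\ge\tau/2$ and $|\hat u|\ge\tau/4$. Moreover,
$$(\sigma+\ell)^2\ge|y-\hat z|^2=(|y|-|\hat z|)^2+|y||\hat z|\,|e(y)-e(\hat z)|^2\ge\sigma^2+\frac\tau2\,|e(y)-e(\hat z)|^2.$$
We conclude that $|e(y)-e(\hat u)|\le C\sqrt{\ell(v)}$.

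The unit sphere is therefore covered by two sets. The points with $\ell(v)=0$ lie in the radial projection of the part of the trace of $\mathcal T$ at distance at least $\tau/4$ from the centre. This projection has finite length, and hence zero surface measure when $d\ge3$. The other points lie in countably many caps of radii $C\sqrt{\ell(v)}$. By (16), their total measure is at most
$$C\sum_v\ell(v)^{(d-1)/2}\le C\eta.$$
For small $\eta$ this is a contradiction. ∎
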